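\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sqf}{\operatorname{sf}}

\title[Points of small height on quadratic twists]
{Points of small height on quadratic twists and spacing on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11G05, 11G50}

\begin{document}

\begin{abstract}
Le Boudec proved that, for almost every squarefree $d$, all non-torsion rational points on $dy^2=x^3-x$ have canonical height greater than $(5/8-\varepsilon)\log d$. We give a short elementary proof, in which the geometry of numbers is replaced by the formula for the distance between two points of the unit circle. It covers every elliptic curve with full rational $2$-torsion.
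\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The lowest point on a quadratic twist}

Fix integers $A$ and $B$ with $4A^3+27B^2\neq 0$. All implied constants may depend on them. We study the elliptic curves
\begin{equation*}
E_d:\quad dy^2=x^3+Ax+B,
\end{equation*}
where $d$ runs over the positive squarefree integers. For a fraction in lowest terms we put $H(m/n)=\max\{|m|,|n|\}$. The canonical height of a non-torsion point $P\in E_d(\mathbb{Q})$, normalized as in \cite{LB}, is
\begin{equation}
\label{canonical}
\hat{h}_{E_d}(P)=\frac12\lim_{j\to\infty}4^{-j}\log H(x(2^jP)).
\end{equation}
We write $\eta_d(A,B)$ for the least value of $\exp\hat{h}_{E_d}(P)$ at such a point, and we set $\eta_d(A,B)=\infty$ when there is none. Finally, $\mathcal{S}(X)$ is the set of squarefree integers in $[1,X]$, and a property holds for \emph{almost every} $d$ if it fails for only $o(X)$ elements of $\mathcal{S}(X)$.

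\subsection{The Pell equation and Le Boudec's Conjecture}

The quantity $\eta_d(A,B)$ is the elliptic counterpart of the fundamental solution $\varepsilon_D$ of the Pell equation. Hooley \cite{Hooley} showed that $\varepsilon_D>D^{3/2-\varepsilon}$ for almost every $D$. After improvements by Fouvry and Jouve and by Reuss, Diao \cite{Diao} has recently replaced $3/2$ by an arbitrary constant.

On the strength of this analogy, Le Boudec \cite[Conjecture 1]{LB} predicted that $\log\eta_d(A,B)>d^{1/2-\varepsilon}$ for almost every $d$. He proved that $\eta_d(A,B)>d^{1/4-\varepsilon}$ for almost every $d$, and his main theorem raises the exponent $1/4$ to $5/8$ for the congruent number curves, where $(A,B)=(-1,0)$. He later reached the exponent $0.845$ on a set of congruent numbers of positive lower density \cite{LB2}. At the other end of the range, Petit \cite{Petit} counted asymptotically the $d$ with $\eta_d(A,B)\leq d^{1/8+\alpha}$, for $0<\alpha<1/120$.

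\subsection{Results and method}

Our purpose is to give a simpler proof of the bound with exponent $5/8$. The general bound comes out on the way, by the same argument as in \cite{LB}, so we record it too.

\begin{theorem}
\label{general}
Fix $\varepsilon>0$. Almost every squarefree $d\geq 1$ satisfies
\begin{equation*}
\eta_d(A,B)>d^{1/4-\varepsilon}.
\end{equation*}
\end{theorem}

Our main statement contains \cite[Theorem 2]{LB}, with a power of $\log d$ in place of $d^{\varepsilon}$. It also contains the extension to curves with full rational $2$-torsion, which is indicated in \cite{LB} without details.

\begin{theorem}
\label{main}
Assume that $x^3+Ax+B$ has three rational roots, and fix $\varepsilon>0$. Almost every squarefree $d\geq 2$ satisfies
\begin{equation*}
\eta_d(A,B)>\frac{d^{5/8}}{(\log d)^{5+\varepsilon}}.
\end{equation*}
In particular, $\eta_d(-1,0)>d^{5/8-\varepsilon}$ for almost every squarefree $d\geq 1$.
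\end{theorem}

Both theorems follow from upper bounds for
\begin{equation*}
\mathcal{N}(X,Y)=\#\{(d,P):\ d\in\mathcal{S}(X),\ P\in E_d(\mathbb{Q})\text{ non-torsion},\ \exp\hat{h}_{E_d}(P)\leq Y\}.
\end{equation*}
In the setting of Theorem \ref{main}, a rational point distributes the primes of $d$ among four linear forms. We discard the form with the largest share. The other three give a relation $u+v=w$ in which $uvw$ has squarefree part $k\ll d^{3/4}$. For a given $k$, the points $(\sqrt{u/w},\sqrt{v/w})$ fall into a few classes, and the points of each class are well spaced on the unit circle. Summing over $k$ finishes the proof.

The only earlier proof that we know of is the original one. It also starts from the four linear forms and uses three of them at a time, and we owe this idea to \cite{LB}. (In \cite{LB2}, the form divisible by a large prime factor of $d$ is discarded.) It then places eight descent variables in dyadic ranges and combines four applications of \cite[Lemma 4]{LB3}. That lemma rests on two estimates from the geometry of numbers, for points on lines and for points on conics in boxes. Here there is no dyadic decomposition, no count on lines and no geometry of numbers, and we quote no counting result.

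The inequality in Lemma \ref{spacing} is not new in itself. Up to a constant, it follows from the bound for conics recalled in \cite[Lemma 2]{LB3}, which goes back to Heath-Brown \cite{HB} and to Browning and Heath-Brown \cite{BHB}. Kane \cite{Kane} has applied a bound of this kind to the equation $u+v=w$. Our congruence classes are those found in classical proofs of Legendre's theorem (see for instance \cite{CM}), and for $k=1$ the identity \eqref{distance} is the familiar reason why rational points on a circle repel each other. Our contribution is to combine these two facts into a direct proof of Lemma \ref{spacing}, and to observe that no other count is needed.

The proof in \cite{LB} passes through the estimate $O(X^{1/2+\alpha+\varepsilon})$ for the number of pairs $(d,P)$ as above with $\exp\hat{h}_{E_d}(P)\leq d^{1/8+\alpha}$, for any $\alpha>0$. Small values of $\alpha$ play no part in the theorems, but we recover the whole range in Section \ref{complement}.

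\section{Preliminaries}

For a nonzero integer $n$, let $\sqf(n)$ be the product of the primes dividing $n$ to an odd power, and let $\omega(n)$ be the number of primes dividing $n$. A \emph{triple} will always mean a triple $(u,v,w)$ of pairwise coprime positive integers with $u+v=w$. Note that a triple is determined by the fraction $u/w$. For $K,T,X\geq 1$, we put
\begin{align*}
\mathcal{M}(K,T)&=\#\{\text{triples }(u,v,w):\ \sqf(uvw)\leq K,\ w\leq T\},\\
\mathcal{R}(X,T)&=\#\{x\in\mathbb{Q}:\ H(x)\leq T,\ x^3+Ax+B\in d\,\mathbb{Q}^{\times 2}\text{ for some }d\in\mathcal{S}(X)\}.
\end{align*}

\subsection{Descent to triples}

The first lemma turns rational points into triples.

\begin{lemma}
\label{descent}
If $x^3+Ax+B$ has three rational roots, there is a constant $C_1\geq 2$, depending only on $A$ and $B$, such that
\begin{equation*}
\mathcal{R}(X,T)\leq 24\,\mathcal{M}(C_1X^{3/4},C_1T).
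\end{equation*}
\end{lemma}

\begin{proof}
The roots $e_1,e_2,e_3$ are distinct integers. Put $\Delta=(e_1-e_2)(e_2-e_3)(e_3-e_1)$. Let $x=m/n$, in lowest terms, be counted by $\mathcal{R}(X,T)$, say $x^3+Ax+B=dy^2$. The four integers
\begin{equation*}
\ell_0=n,\qquad \ell_i=m-e_in\quad(i=1,2,3)
\end{equation*}
are $O(T)$, and their product is $d(n^2y)^2\neq 0$. Any three of them are linked by one of the relations
\begin{equation}
\label{relations}
\begin{gathered}
(e_i-e_j)\ell_0+\ell_i-\ell_j=0\qquad(1\leq i<j\leq 3),\\
(e_2-e_3)\ell_1+(e_3-e_1)\ell_2+(e_1-e_2)\ell_3=0.
\end{gathered}
\end{equation}
Since $\ell_0$ is coprime to the others, the first line shows that a prime $p\nmid\Delta$ divides at most one $\ell_i$. So if $d_i$ is the part of $\sqf(\ell_i)$ coprime to $\Delta$, then $d_0d_1d_2d_3$ divides $d$. Discard an index for which $d_i$ is largest. The product of the three remaining $d_i$ is at most $X^{3/4}$.

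Take the relation \eqref{relations} between the three remaining $\ell_i$, and divide its three terms by their greatest common divisor $g$. Up to order and a common sign, they become $u,v,-w$ for a triple $(u,v,w)$ with $w\ll T$. A prime $p\nmid\Delta$ divides neither $g$ nor a coefficient of the relation, so it has the same exponent in $uvw$ as in the product of the three remaining $\ell_i$. Hence $\sqf(uvw)\leq|\Delta|X^{3/4}$.

The triple, the discarded index and the order of the terms determine the ratio of two of the $\ell_i$, and hence $x$. Each triple therefore arises at most $4\cdot 6$ times.
\end{proof}

\subsection{Comparison of heights}

We pass from $\hat{h}_{E_d}$ to $H$ by Tate's telescoping argument. It uses the textbook fact that a fixed $\phi\in\mathbb{Q}(x)$ of degree $\delta\geq 1$ satisfies $\log H(\phi(x))=\delta\log H(x)+O(1)$ at all rational $x$ other than its poles \cite[Theorem VIII.5.6]{Silverman}.

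\begin{lemma}
\label{heights}
There is a constant $C_2\geq 1$, depending only on $A$ and $B$, such that for $X,Y\geq 1$,
\begin{equation*}
\mathcal{N}(X,Y)\leq 2\,\mathcal{R}(X,C_2Y^2).
\end{equation*}
\end{lemma}

\begin{proof}
Let $P=(x,y)\in E_d(\mathbb{Q})$ be a non-torsion point, so that $y\neq 0$. We have $x(2P)=\phi(x)$, where
\begin{equation*}
\phi(x)=\frac{(3x^2+A)^2}{4(x^3+Ax+B)}-2x
\end{equation*}
has degree $4$ and does not depend on $d$. Consecutive terms of the sequence in \eqref{canonical} thus differ by $O(4^{-j})$, and so $\log H(x)=2\hat{h}_{E_d}(P)+O(1)$ uniformly in $d$. It remains to note that $x$ determines the squarefree integer $d$, and determines $y$ up to sign.
\end{proof}

\subsection{Spacing on the circle}

The next lemma is the heart of the proof.

\begin{lemma}
\label{spacing}
Let $k\geq 1$ be squarefree and let $T\geq 1$. The number of triples with $\sqf(uvw)=k$ and $w\leq T$ is at most
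\begin{equation*}
6^{\omega(k)}\left(1+2\sqrt{T/k}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Write $(u,v,w)=(ar^2,bs^2,ct^2)$ with positive integers $a,b,c,r,s,t$ and $abc=k$. There are $3^{\omega(k)}$ choices for $(a,b,c)$. Let $p$ be a prime factor of $k$. It divides only one of $u,v,w$, and according as it divides $a$, $b$ or $c$, the equation $u+v=w$ gives
\begin{equation*}
(s/t)^2\equiv c/b,\qquad (r/t)^2\equiv c/a\qquad\text{or}\qquad (r/s)^2\equiv -b/a\pmod p.
\end{equation*}
This leaves at most two values for the corresponding ratio $s/t$, $r/t$ or $r/s$ modulo $p$. Sorting the triples by $(a,b,c)$ and by these values, we obtain at most $6^{\omega(k)}$ classes.

Let $(u,v,w)$ and $(u',v',w')$ be distinct triples in one class, and set
\begin{equation*}
N=ctt'-arr'-bss'.
\end{equation*}
If $p\mid a$, then $(s',t')\equiv\lambda(s,t)\pmod p$ for some $\lambda$, so $N\equiv\lambda(w-v)\equiv 0\pmod p$. Likewise $N\equiv\lambda(w-u)\equiv 0$ if $p\mid b$, and $N\equiv-\lambda(u+v)\equiv 0$ if $p\mid c$. Thus $k$ divides $N$.

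The unit vectors $\xi=(\sqrt{u/w},\sqrt{v/w})$ and $\xi'=(\sqrt{u'/w'},\sqrt{v'/w'})$ are distinct, and
\begin{equation}
\label{distance}
|\xi-\xi'|^2=2-2\,\frac{arr'+bss'}{ctt'}=\frac{2N}{\sqrt{ww'}}.
\end{equation}
So $N$ is positive, whence $N\geq k$ and $|\xi-\xi'|\geq\sqrt{2k/T}$. The vectors attached to a class lie on a quarter circle, of length $\pi/2$. The class therefore has at most $1+(\pi/2)\sqrt{T/(2k)}\leq 1+2\sqrt{T/k}$ elements.
\end{proof}

We now sum over $k$. A squarefree $k$ has exactly $6^{\omega(k)}$ ordered factorizations into six positive integers. For $2\leq K\leq T$, Lemma \ref{spacing} thus gives, on summing first over $k_6$,
\begin{equation}
\label{triples}
\mathcal{M}(K,T)\leq\sum_{k_1\cdots k_6\leq K}\frac{3\sqrt{T}}{\sqrt{k_1\cdots k_6}}
\leq\sum_{k_1,\dots,k_5\leq K}\frac{6\sqrt{KT}}{k_1\cdots k_5}
\ll\sqrt{KT}\,(\log K)^5.
\end{equation}

\section{Proofs of Theorems \ref{general} and \ref{main}}

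In both proofs we use that at most $\mathcal{N}(X,Y)$ integers $d\in\mathcal{S}(X)$ have $\eta_d(A,B)\leq Y$.

\subsection{Proof of Theorem \ref{general}}

We may assume that $\varepsilon<1/4$. There are $O(T^2)$ rational numbers with $H(x)\leq T$, so Lemma \ref{heights} gives $\mathcal{N}(X,Y)\ll Y^4$. Taking $Y=X^{1/4-\varepsilon}$, we find $O(X^{1-4\varepsilon})$ exceptions in $\mathcal{S}(X)$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $X\geq 2$ and $Y\geq X^{3/8}$. Lemmas \ref{descent} and \ref{heights} and the bound \eqref{triples} give
\begin{equation}
\label{count}
\mathcal{N}(X,Y)\leq 48\,\mathcal{M}(C_1X^{3/4},C_1C_2Y^2)\ll X^{3/8}\,Y(\log X)^5.
\end{equation}
Take $Y=X^{5/8}(\log X)^{-5-\varepsilon}$. If $X$ is large in terms of $\varepsilon$, then $Y\geq X^{3/8}$, and $Y\geq d^{5/8}(\log d)^{-5-\varepsilon}$ for all $2\leq d\leq X$. By \eqref{count}, the number of exceptions in $\mathcal{S}(X)$ is $O(X(\log X)^{-\varepsilon})$, which is $o(X)$. \qed

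\subsection{A complement on lower heights}
\label{complement}

The proofs of the theorems are complete. To recover \cite[Lemma 6]{LB} as well, we remove the condition $Y\geq X^{3/8}$ from \eqref{count}. As in \cite{Kane} and \cite{LB3}, we now fix the square parts of $u,v,w$. We then use the standard spacing of fractions subject to divisibility conditions (compare \cite[Proposition 11.6]{Aux}).

\begin{lemma}
\label{low}
The bound $\mathcal{M}(K,T)\ll\sqrt{KT}\,(\log K)^5$ also holds for $1\leq T<K$.
\end{lemma}

\begin{proof}
There are no triples unless $T\geq 2$, and then \eqref{triples} shows that $O(T(\log T)^5)$ of them have $\sqf(uvw)\leq T$. Write the others as in the proof of Lemma \ref{spacing}, and put $q=rst$. Since $q^2\sqf(uvw)=uvw\leq T^3$, we have $q<T$. By symmetry we may assume that $v\geq w/2$.

Fix $r,s,t$ and a range $W/2<w\leq W$, where $W\leq T$. For two distinct triples, the nonzero integer $uw'-u'w=uv'-u'v$ is divisible by the pairwise coprime integers $r^2$, $s^2$ and $t^2$. So the fractions $u/w$ are at least $q^2/W^2$ apart. They also satisfy
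\begin{equation*}
\left(\frac{u}{w}\right)^2\leq\frac{u}{w}\leq\frac{2uvw}{w^3}\leq\frac{16Kq^2}{W^3}.
\end{equation*}
Their number is therefore at most $1+4\sqrt{KW}/q\leq 5\sqrt{KT}/(rst)$. Summing over $r,s,t<T$ and over $O(\log T)$ ranges gives $O(\sqrt{KT}\,(\log T)^4)$.
\end{proof}

Thus, when $x^3+Ax+B$ has three rational roots, \eqref{count} holds for all $X\geq 2$ and $Y\geq 1$. In particular, for every $\alpha>0$,
\begin{equation*}
\mathcal{N}(X,X^{1/8+\alpha})\ll X^{1/2+\alpha}(\log X)^5.
\end{equation*}

\end{document}
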